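\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\title[Maximal vorticity gradient at small viscosity]{Maximal vorticity gradient for the planar Navier--Stokes equation at small viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a solution of the two-dimensional Navier--Stokes equation with viscosity $\nu$ and integrable vorticity bounded by one satisfies
\[
\|\nabla\omega(t)\|_{L^\infty}\le\Big(\frac{\sqrt2}{\pi}+o(1)\Big)\sqrt{\frac{\ln(1/\nu)}{\nu}}\qquad(\nu\to0)
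\]
at each positive time, and that neither the logarithm nor the constant can be improved. On the plane, one initial datum independent of $\nu$ produces this order of magnitude at every positive time. On the half-plane with a diffusion-free wall, we construct smooth data independent of $\nu$ whose gradient grows double-exponentially up to time $\frac\pi2\ln\ln(1/\nu)+O(1)$ and then comes within any prescribed factor of the upper bound.
\end{abstract}

\maketitle

\noindent{\small{\bf Keywords:} Navier--Stokes equation, smallest scale, vorticity gradient, double-exponential growth.}

\section{Introduction}

We study a viscous incompressible fluid in the plane $D=\R^2$ or in the half-plane $D=\R^2_+:=\R\times(0,\infty)$. Its vorticity $\omega=\partial_2u_1-\partial_1u_2$ obeys
\begin{equation}\label{NS}
\begin{cases}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega&\text{in }(0,\infty)\times D,\\[2pt]
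u=K*\bar\omega,\qquad K(x):=\dfrac{(x_2,-x_1)}{2\pi|x|^2}.
\end{cases}
\end{equation}
On the plane, $\bar\omega=\omega$. On the half-plane, $\bar\omega$ is the odd extension of $\omega$ in $x_2$, so that the wall is impermeable, and we impose
\begin{equation}\label{BC}
\partial_2\omega=0\qquad\text{on }\{x_2=0\}.
\end{equation}
This is known as the super-slip or diffusion-free condition \cite{Ped,DGV}. The stress-free condition $\omega=0$ needs no separate treatment, since it corresponds to planar solutions that are odd in $x_2$.

The maximum principle bounds $\omega$ uniformly in $\nu$. Our question is how large $\nabla\omega$ can be when $\nu$ is small, that is, how thin a layer across which the vorticity changes by a fixed amount can become.

\subsection{Background}

A scalar with diffusivity $\nu$ that is compressed at rate $\Lambda$ forms layers of width $\sqrt{\nu/\Lambda}$, as explained by Batchelor \cite{Bat}. For the Navier--Stokes equation, Henshaw, Kreiss and Reyna \cite{HKR1,HKR2} proved that the smallest active length is essentially $\sqrt{\nu/\|\nabla u\|_{L^\infty}}$. If $\nabla u$ were comparable to the vorticity, this length would be $\sqrt\nu$. However, the vorticity controls $\nabla u$ only up to a logarithm of a higher norm \cite{BKM,MB}. Combining that logarithmic inequality with parabolic smoothing gives, at positive times,
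\begin{equation}\label{classical}
\|\nabla\omega\|_{L^\infty}\le C\sqrt{\frac{\ln(1/\nu)}{\nu}}.
\end{equation}
The logarithm counts the dyadic scales between $\sqrt\nu$ and $1$, each of which may contribute to the strain. The same nonlocality underlies Kraichnan's correction to the enstrophy cascade \cite{Kra}. This leaves the question whether the logarithm in \eqref{classical} is a feature of actual flows, and if so, what the best constant is.

For $\nu=0$, the logarithmic inequality leads to the classical double-exponential bound on $\nabla\omega$, and the corresponding questions have a long history. Bahouri and Chemin \cite{BC} observed that a checkerboard vorticity creates a logarithmically infinite strain. Denisov \cite{Den} used it to obtain double-exponential growth on long finite time intervals. Kiselev and \v Sver\'ak \cite{KS} obtained such growth for all time in a disk. Zlato\v s \cite{Z} did so on the half-plane, and proved that the optimal rate is $2/\pi$ when $\|\omega\|_{L^\infty}=1$. Without a boundary, double-exponential and faster growth was recently found for non-integrable vorticity by Chen and Zhang \cite{CZ} and by del Pino, Musso and Wei \cite{DMW}.

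These results do not decide whether \eqref{classical} is sharp. The inviscid limit transfers gradient growth to viscous flows on fixed time intervals for fixed smooth data, and there the gradient stays bounded as $\nu\to0$. Smoothed checkerboards depending on $\nu$ were used by Jeong and Yoneda \cite{JY} to study energy dissipation in three dimensions. To our knowledge, neither a lower bound matching \eqref{classical} nor the optimal constant was known. We obtain both.

\subsection{Main results}

Throughout the paper,
\[
0<\nu\le e^{-2},\qquad L:=\ln\frac1\nu,\qquad \ln_+s:=\max\{\ln s,0\}.
\]
We begin with the upper bound, which requires no symmetry.

\begin{theorem}\label{T1}
Let $D=\R^2$ or $D=\R^2_+$, and suppose $\|\omega_0\|_{L^\infty}\le1$ and $\|\bar\omega_0\|_{L^1(\R^2)}\le I$. There is $C$, depending only on $I$, such that
\begin{equation}\label{upper}
\|\nabla\omega(t)\|_{L^\infty(D)}^2\le\frac{2}{\pi^2}\,\frac{L+\ln L+C}{\nu\,(1-e^{-2Lt/\pi})}\qquad\text{for all }t>0.
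\end{equation}
If $\omega_0$ is also Lipschitz, then
\begin{equation}\label{upper2}
\ln_+\|\nabla\omega(t)\|_{L^\infty(D)}\le\big(\ln_+\|\nabla\omega_0\|_{L^\infty(D)}+C\big)e^{2t/\pi}\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

Estimate \eqref{upper2} is the inviscid bound of \cite{Z}, which survives the addition of viscosity. The next theorem shows that \eqref{upper} is sharp on the plane.

\begin{theorem}\label{T2}
Let $D=\R^2$ and $\omega_0=\operatorname{sgn}(x_1x_2)\mathbf 1_{[-1,1]^2}$. For every $T>0$ there is $C_T$ such that, for all sufficiently small $\nu$,
\begin{equation}\label{lower}
\|\nabla\omega(T)\|_{L^\infty}^2\ge\frac{2}{\pi^2}\,\frac{e^{-2T/\pi}L-C_T\ln L}{\nu}.
\end{equation}
Consequently,
\[
\frac{\sqrt2}{\pi}e^{-T/\pi}\le\liminf_{\nu\to0}\sqrt{\frac\nu L}\,\|\nabla\omega(T)\|_{L^\infty}\le\limsup_{\nu\to0}\sqrt{\frac\nu L}\,\|\nabla\omega(T)\|_{L^\infty}\le\frac{\sqrt2}{\pi}.
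\]
\end{theorem}

Thus the logarithm in \eqref{classical} cannot be removed at any positive time. Since $T$ may be arbitrarily small, no constant below $\sqrt2/\pi$ is valid for all positive times.

In Theorem \ref{T2} the large strain is present from the start. Next to a wall, a smooth flow can generate it by itself.

\begin{theorem}\label{T3}
Let $D=\R^2_+$ and $\varepsilon\in(0,1)$. There are $C>1$ and $\omega_0\in C_c^\infty(\overline D)$, satisfying \eqref{BC} and $\|\omega_0\|_{L^\infty}=1$, both independent of $\nu$, with the following property. For all sufficiently small $\nu$ there is a time $T_\nu$ with $|T_\nu-\frac\pi2\ln L|\le C$ such that
\begin{equation}\label{de}
C^{-1}e^{2t/\pi}\le\ln\|\nabla\omega(t)\|_{L^\infty(D)}\le Ce^{2t/\pi}\qquad\text{for }0\le t\le T_\nu,
\end{equation}
and
\begin{equation}\label{sat}
\|\nabla\omega(T_\nu)\|_{L^\infty(D)}\ge(1-\varepsilon)\frac{\sqrt2}{\pi}\sqrt{\frac L\nu}.
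\end{equation}
\end{theorem}

\begin{remark}
For a fixed Lipschitz datum as in Theorem \ref{T1}, use \eqref{upper2} for $t\le1$ and \eqref{upper} for $t\ge1$. This gives
\[
\limsup_{\nu\to0}\sqrt{\frac\nu L}\,\sup_{t\ge0}\|\nabla\omega(t)\|_{L^\infty}\le\frac{\sqrt2}{\pi}.
\]
By Theorem \ref{T3}, this constant is optimal among smooth data on the half-plane. The time $T_\nu$ is optimal up to $O(1)$ by \eqref{upper2}. If $\|\omega_0\|_{L^\infty}=M$, rescaling time replaces $\sqrt2/\pi$ by $\sqrt2M^{3/2}/\pi$.
\end{remark}

\begin{remark}
We do not determine the exact limit in Theorem \ref{T2} at a given $T>0$. We also do not know whether a smooth datum independent of $\nu$ can reach the size $\sqrt{L/\nu}$ in the absence of a boundary.
\end{remark}

The upper bound combines the sharp strain estimate of \cite{Z} with a Gaussian change of unknown in the manner of Bakry and Ledoux \cite{BL}. For the lower bounds, we must keep the vorticity close to $1$ down to distance $\sqrt\nu L^3$ from a symmetry axis. We do not compare with an Euler solution. Instead, we treat the viscosity as a small error in the equation for particle paths, and find regions that such paths cannot leave when followed backward in time. An explicit subsolution then resolves the remaining layer with the correct constant. For Theorem \ref{T3} the regions are a variant of the shrinking regions of \cite{KS,Z}. For Theorem \ref{T2} the steep layer lies on the outgoing axis, so far from the stagnation point that the error term in the key lemma of \cite{KS,Z} is as large as the main term. We remove this error by proving that the vorticity there is nearly one-dimensional.

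Section 2 contains the velocity estimates and the proof of Theorem \ref{T1}. In Section 3 we establish two lemmas on viscous transport and prove Theorem \ref{T2}. Theorem \ref{T3} is proved in Section 4.

\section{Proof of Theorem \ref{T1}}

\subsection{Notation and basic properties}

We write $Q:=(0,\infty)^2$, and $|\nabla u|$ denotes the operator norm. Put
\[
\cL:=\partial_t+u\cdot\nabla-\nu\Delta,\qquad \Phi(s):=\sqrt{\frac2\pi}\int_0^se^{-r^2/2}\,dr.
\]
Let $\hat\omega:=\omega$ on the plane. On the half-plane, let $\hat\omega$ be the even extension of $\omega$ in $x_2$; then $u_1$ is even and $u_2$ is odd in $x_2$. In both cases the problem is equivalent to
\[
\cL\hat\omega=0\qquad\text{in }(0,\infty)\times\R^2.
\]
The map $\hat\omega\mapsto u$ is bounded from $L^1\cap L^\infty$ to $L^\infty$. Hence the usual fixed point argument for the Duhamel formula gives a unique mild solution. It is global because the $L^1$ and $L^\infty$ norms of $\hat\omega$ do not increase. The velocity is bounded and log-Lipschitz, so $\hat\omega$ is a classical solution for $t>0$, and
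\[
G(t):=\|\nabla\omega(t)\|_{L^\infty(D)}=\|\nabla\hat\omega(t)\|_{L^\infty(\R^2)}
\]
is finite and continuous on $(0,\infty)$. For Lipschitz data, $\limsup_{t\to0}G(t)\le G(0)$. By uniqueness, oddness in $x_1$ is preserved, and so is oddness in $x_2$ on the plane. If $\bar\omega_0$ is odd in both variables and nonnegative on $Q$, the maximum principle gives $\omega\ge0$ on $Q$ for all time.

\subsection{Velocity estimates}

In this subsection, $|f|\le1$, $\|f\|_{L^1(\R^2)}\le I$ and $u=K*f$. Set
\[
k(z):=\partial_1K_1(z)=-\frac{z_1z_2}{\pi|z|^4},\qquad N_d(x):=\mathrm{p.v.}\int_{|y-x|<d}k(x-y)f(y)\,dy,
\]
and
\[
\lambda(r):=\frac4\pi\int_{Q\cap\{|y|>r\}}\frac{y_1y_2}{|y|^4}f(y)\,dy.
\]
In polar coordinates one sees that
\begin{equation}\label{lam}
|\lambda(r)-\lambda(r')|\le\frac2\pi\Big|\ln\frac r{r'}\Big|.
\end{equation}
If $f\ge0$ on $Q$, then $\lambda$ is nonnegative and nonincreasing. When $f=\bar\omega(t)$ we write $\lambda(t,r)$.

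The constant $2/\pi$ in the next lemma is the one found in \cite{Z}. We give a proof because we also need localized versions.

\begin{lemma}\label{Lvel}
There are $C_I\ge1$, depending only on $I$, and an absolute constant $C$ such that
\begin{equation}\label{LL}
|u(x)-u(y)|\le|x-y|\Big(\frac2\pi\ln_+\frac1{|x-y|}+C_I\Big).
\end{equation}
Suppose that $f$ is Lipschitz with constant $G$ on each of the half-planes $\{\pm x_2>0\}$, and let $x_2\ne0$. Then
\begin{equation}\label{Lip}
|\nabla u(x)|\le\frac2\pi\ln_+G+C_I,\qquad |N_d(x)|\le\frac2\pi\ln_+(Gd)+2.
\end{equation}
If in addition $f$ is odd in both variables, $0<d\le r$ and $|x|\le2r$, then
\begin{equation}\label{far}
|\partial_1u_1(x)-N_d(x)+\lambda(r)|\le C\Big(1+\ln\frac rd\Big).
\end{equation}
\end{lemma}

\begin{proof}
For a unit vector $e$, the quantity $e\cdot\nabla u(x)e$ is the principal value convolution of $f$ with a rotated copy $k_e$ of $k$. We have $|k_e(z)|\le(2\pi|z|^2)^{-1}$ and
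\[
\int_{r<|z|<r'}|k_e(z)|\,dz=\frac2\pi\ln\frac{r'}r.
\]
Moreover, $k_e$ integrates to zero over every half circle centered at the origin.

Assume $x_2>0$, the other case being the same, and put $d_0:=\min\{d,1/G\}$. The annulus $d_0<|y-x|<d$ contributes at most $\frac2\pi\ln_+(Gd)$. In the disk $|y-x|<d_0$, replace $f(y)$ by $f(x)$ if $y_2>0$, and by $f(x_1,-x_2)$ if $y_2<0$. This changes $f(y)$ by at most $G|y-x|$, and the integral by at most $1$. The remaining integral is $f(x_1,-x_2)-f(x)$ times the integral of $k_e(x-y)$ over the part of the disk where $y_2<0$. The circle of radius $s>x_2$ about $x$ meets $\{y_2<0\}$ in a half circle with two arcs removed, each of angle $\arcsin(x_2/s)\le\pi x_2/(2s)$. So the remaining integral is at most $2\int_{x_2}^\infty x_2(2s^2)^{-1}ds=1$ in absolute value.

This proves the bound on $N_d$, and the same bound with $k_e$ in place of $k$. Take $d=1$. The region $|y-x|>1$ contributes at most $I/(2\pi)$, and the antisymmetric part of $\nabla u$ has norm $|f|/2$. This gives \eqref{Lip}.

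For \eqref{LL}, let $\delta=|x-y|$ and let $\varphi_\delta$ be a standard radial mollifier supported in $\{|z|\le\delta\}$. The kernel $K*\varphi_\delta-K$ is supported in this disk and bounded by $|K|$, so $|u*\varphi_\delta-u|\le\delta$. Now apply \eqref{Lip} to $f*\varphi_\delta$, whose Lipschitz constant is at most $C/\delta$, and enlarge $C_I$.

For \eqref{far}, the set $\{|y|<4r,\ |y-x|>d\}$ contributes at most $\frac2\pi\ln(6r/d)$ to $\partial_1u_1(x)$. For $|y|>4r$ we have $|k(x-y)-k(y)|\le Cr|y|^{-3}$, which has bounded integral. Finally, $\int_{|y|>4r}kf\,dy=-\lambda(4r)$, and \eqref{lam} allows us to replace $\lambda(4r)$ by $\lambda(r)$.
\end{proof}

We also use the following form of the key lemma of Kiselev and \v Sver\'ak.

\begin{lemma}[{\cite[Lemma 2.1]{Z}}]\label{Lkey}
There is an absolute constant $C_0\ge1$ such that, if $f$ is odd in both variables, then for $j=1,2$ and $x\in\overline Q$ with $x_j>0$,
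\[
u_j(x)=(-1)^j\big(\lambda(|x|)+\beta_j(x)\big)x_j,\qquad|\beta_j(x)|\le C_0\Big(1+\ln\frac{x_1+x_2}{x_j}\Big).
\]
\end{lemma}

\subsection{A linear estimate and the upper bound}

The next lemma is a time-dependent version of a gradient estimate from \cite{BL}. Its constant is exact for the drift $(-\Lambda x_1,\Lambda x_2)$ and the datum $\operatorname{sgn}x_1$.

\begin{lemma}\label{Llin}
Let $U$ be bounded and continuous on $[t_0,t_1]\times\R^2$, with $\|\nabla U(t)\|_{L^\infty}\le\Lambda(t)$ for a continuous function $\Lambda$. Let $\theta$ be the bounded solution of $\partial_t\theta+U\cdot\nabla\theta=\nu\Delta\theta$ with Lipschitz datum $|\theta(t_0)|\le1$. Define $m$ by
\[
m'=2\nu-2\Lambda m,\qquad m(t_0)=0.
\]
Then, for $t_0<t\le t_1$,
\begin{equation}\label{lin}
\|\nabla\theta(t)\|_{L^\infty}^2\le\frac2{\pi m(t)},\qquad\|\nabla\theta(t)\|_{L^\infty}\le\|\nabla\theta(t_0)\|_{L^\infty}\exp\int_{t_0}^t\Lambda(s)\,ds.
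\end{equation}
\end{lemma}

\begin{proof}
Mollify $U$ and $\theta(t_0)$ in space, and multiply $\theta(t_0)$ by a constant slightly less than one. The hypotheses are preserved and the corresponding solutions converge uniformly. We may therefore assume that all spatial derivatives are bounded and that $\sup|\theta|<1$. The second estimate then follows from the maximum principle for $|\nabla\theta|^2$.

For the first, write $\theta=\Phi(v)$ and $w=|\nabla v|^2$. Both $v$ and $w$ are bounded. Since $\Phi''(s)=-s\Phi'(s)$,
\[
\partial_tv+U\cdot\nabla v-\nu\Delta v=-\nu vw.
\]
Differentiating and dropping the term $-2\nu|\nabla^2v|^2$, we get
\[
\partial_tw+(U+2\nu v\nabla v)\cdot\nabla w-\nu\Delta w\le2\Lambda w-2\nu w^2.
\]
The function $W=1/m$ solves $W'=2\Lambda W-2\nu W^2$ and tends to infinity as $t\downarrow t_0$. By comparison, $w\le W$. The estimate follows because $\Phi'\le\sqrt{2/\pi}$.
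\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $t_0>0$. By \eqref{Lip}, Lemma \ref{Llin} applies to $\theta=\hat\omega$ with $\Lambda(t)=\frac2\pi\ln_+G(t)+C_I$. It gives $G^2\le1/m$, and hence
\[
m'\ge2\nu-2m\Big(\frac1\pi\ln_+\frac1m+C_I\Big).
\]
For $m>0$ and $0<\delta<1$ we have $m\ln_+(1/m)\le m\ln(1/\delta)+\delta$. With $\delta=\nu/L$ this yields
\[
m'\ge2\nu\Big(1-\frac1{\pi L}\Big)-2\Lambda_*m,\qquad\Lambda_*:=\frac{L+\ln L}\pi+C_I.
\]
Therefore
\[
m(t)\ge\frac\nu{\Lambda_*}\Big(1-\frac1{\pi L}\Big)\big(1-e^{-2\Lambda_*(t-t_0)}\big).
\]
Insert this in $G^2\le2/(\pi m)$, use $\Lambda_*\ge L/\pi$ in the exponential, and let $t_0\to0$. This proves \eqref{upper}.

For Lipschitz data, the second estimate in \eqref{lin} gives
\[
\ln_+G(t)\le\ln_+G(t_0)+\int_{t_0}^t\Big(\frac2\pi\ln_+G(s)+C_I\Big)ds.
\]
Gronwall's inequality and the limit $t_0\to0$ prove \eqref{upper2}.
\end{proof}

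\section{Proof of Theorem \ref{T2}}

For the rest of the paper, $\nu$ is sufficiently small and
\[
\rho:=\sqrt\nu\,L^3.
\]
Above the length $\rho$, diffusion will be a small perturbation. Below it, the velocity is almost linear. Indeed, \eqref{upper} gives $G(t)\le C\sqrt{L/\nu}$ for $t\ge1/L$, so \eqref{Lip} implies
\begin{equation}\label{near}
|N_d(x)|\le C\ln L\qquad\text{for }f=\bar\omega(t),\quad t\ge1/L,\quad d\le4\rho,\quad x_2\neq0.
\end{equation}

\subsection{Two lemmas on viscous transport}

Both lemmas apply to any solution as in Theorem \ref{T1}. We call a $C^1$ curve $Z:[0,t]\to\R^2$ \emph{admissible} if
\[
|Z'(s)-u(s,Z(s))|\le\rho/L\qquad\text{for }0\le s\le t.
\]

\begin{lemma}\label{Lpath}
Let $t\le\sqrt L$ and $x\in\R^2$. Suppose that, for every admissible curve with $Z(t)=x$, we have $\hat\omega_0=1$ on the disk of radius $\rho/20$ about $Z(0)$. Then $\hat\omega(t,x)\ge1-2\nu$.
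\end{lemma}

\begin{proof}
Let $W$ be a planar Brownian motion and let $X$ solve
\[
X_s=x-\int_0^su(t-s',X_{s'})\,ds'+\sqrt{2\nu}\,W_s,\qquad0\le s\le t.
\]
The Feynman--Kac formula gives $\hat\omega(t,x)=\mathbb E\,\hat\omega_0(X_t)$. Put $\eta:=\sqrt\nu L$. By the Gaussian maximal inequality,
\[
\mathbb P\Big(\sup_{s\le t}\sqrt{2\nu}\,|W_s|>\eta\Big)\le4e^{-L^{3/2}/8}\le\nu.
\]
Outside this event, the curve $Z(s):=X_{t-s}-\sqrt{2\nu}\,W_{t-s}$ ends at $x$ and satisfies $Z'(s)=u(s,X_{t-s})$. By \eqref{LL},
\[
|Z'(s)-u(s,Z(s))|\le\eta\Big(\frac2\pi\ln\frac1\eta+C_I\Big)\le\eta L=\frac\rho L.
\]
Thus $Z$ is admissible, and $|X_t-Z(0)|\le\eta<\rho/20$. Hence $\hat\omega_0(X_t)=1$ with probability at least $1-\nu$. Since $\hat\omega_0\ge-1$, the lemma follows.
\end{proof}

\begin{lemma}\label{Llayer}
Suppose $\hat\omega$ is odd in $x_1$. Let $1\le\Lambda\le L$, $\tau:=6\Lambda^{-1}\ln L$ and $t_1>0$, and let $J$ be a compact interval. Assume that the following hold on $[t_1,t_1+\tau]\times[0,\rho]\times J$.
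\begin{enumerate}
\item[(i)] $\hat\omega\ge0$, and $\hat\omega\ge1-3\nu$ when $x_1=\rho$.
\item[(ii)] $u_1\le-\Lambda x_1$.
\item[(iii)] There is a smooth function $g(t,x_2)\ge0$ with $\cL g\ge0$, such that $g\ge1$ for $x_2\in\partial J$, and $g(t_1+\tau,x_2^*)\le L^{-2}$ for some $x_2^*\in J$.
\end{enumerate}
Then, with an absolute constant $C$,
\[
G(t_1+\tau)^2\ge\frac{2\Lambda}{\pi\nu}\Big(1-\frac CL\Big).
\]
\end{lemma}

\begin{proof}
Let $m'=2\nu-2\Lambda m$ with $m(t_1)=\rho^2L^4=\nu L^{10}$, and put $F:=\Phi(x_1/\sqrt m)$. A direct calculation and (ii) give
\[
\cL F=(u_1+\Lambda x_1)\,\partial_1F\le0.
\]
So $F-g-L^{-2}$ is a subsolution. It is nonpositive at $t=t_1$, where $F\le\rho/\sqrt m=L^{-2}$. It is also nonpositive for $x_1=0$ and for $x_2\in\partial J$, and it is at most $1-3\nu$ for $x_1=\rho$. By (i) and the maximum principle, $\hat\omega\ge F-g-L^{-2}$.

At time $t_1+\tau$ we have
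\[
m\le\frac\nu\Lambda+\frac\nu{L^2}\le\frac\nu\Lambda\Big(1+\frac1L\Big).
\]
At this time, take $x_1=\sqrt{m/L}\le\rho$ and $x_2=x_2^*$. Then
\[
\hat\omega\ge\Phi(L^{-1/2})-2L^{-2}\ge\sqrt{\frac2{\pi L}}\Big(1-\frac CL\Big).
\]
Since $\hat\omega$ vanishes for $x_1=0$, dividing by $\sqrt{m/L}$ proves the lemma.
\end{proof}

\subsection{The strain near the outgoing axis}

Fix $T>0$ and let $\omega$ be the solution in Theorem \ref{T2}. In the rest of this section, constants may depend on $T$, and all times lie in $[0,T]$. The solution is odd in both variables and $0\le\omega\le1$ on $Q$. Since $u_j=0$ on $\{x_j=0\}$, \eqref{LL} gives
\begin{equation}\label{axis}
|u_j(t,x)|\le|x_j|\Big(\frac2\pi\ln_+\frac1{|x_j|}+C_I\Big),\qquad j=1,2.
\end{equation}
Define $h=e^{-\ell}$ by
\[
\ell'=-\frac2\pi\ell-C_I-2,\qquad\ell(0)=\ln\frac1\rho.
\]
Then $h$ is increasing, $h(0)=\rho$, and
\begin{equation}\label{ell}
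\ell(t)=\tfrac12e^{-2t/\pi}L+O(\ln L).
\end{equation}

Let $Z$ be admissible. By \eqref{axis}, $(\ln(Z_j/h))'\le-1$ whenever $Z_j\ge h$. Hence
\begin{equation}\label{back}
Z_j(t)\ge h(t)\quad\Longrightarrow\quad Z_j(s)\ge e^{t-s}h(s)\quad\text{for all }s\le t.
\end{equation}
Next, let $\gamma'=-\gamma\big(\frac2\pi\ln\frac1\gamma+C_I+2\big)$ with $\gamma(0)=1/2$, and put $r_0:=\gamma(T)$. This number does not depend on $\nu$. Since $u(t,0)=0$, \eqref{LL} gives $|Z|'>\gamma'$ whenever $|Z|=\gamma$. Thus
\begin{equation}\label{outer}
|Z(t)|\le r_0\quad\Longrightarrow\quad|Z(0)|\le1/2.
\end{equation}

By \eqref{back}, \eqref{outer} and Lemma \ref{Lpath}, we have $\omega(t,x)\ge1-2\nu$ if $x_1,x_2\ge h(t)$ and $|x|\le r_0$. On the quarter circle of radius $s$, the points with a coordinate below $h$ carry mass at most $h^2/s^2$ for the measure $\sin\vartheta\cos\vartheta\,d\vartheta$. Therefore, for $h(t)\le r\le r_0$,
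\begin{equation}\label{strain}
\lambda(t,r)\ge\frac4\pi(1-2\nu)\int_r^{r_0}\Big(\frac12-\frac{h(t)^2}{s^2}\Big)\frac{ds}s\ge\frac2\pi\ln\frac1r-C.
\end{equation}
Put $r_1:=\sqrt{h(T)}$. By \eqref{ell}, $\ln(1/r_1)\ge cL$ for some $c>0$. Lemma \ref{Lkey} and \eqref{strain} then show that
\begin{equation}\label{up}
u_2(t,x)\ge2x_2\qquad\text{if }0\le x_1\le x_2\text{ and }h(t)\le x_2\le r_1.
\end{equation}

At a fixed positive time, $h(t)$ exceeds $\rho$ by a negative power of $\nu$. We must therefore get much closer to the vertical axis. Define
\[
\Sigma(t):=\{x:\ \rho\le x_1\le x_2,\ \ h(t)\le x_2\le r_1\},
\]
and consider the property
\begin{equation}\label{H}
\omega(t,\cdot)\ge1-3\nu\quad\text{on }\Sigma(t).
\end{equation}

\begin{lemma}\label{Larm}
Suppose \eqref{H} holds at a time $t\ge1/L$. If $0\le x_1\le\rho$ and $e^{1/L}h(t)\le x_2\le e^{-1/L}r_1$, then
\[
u_1(t,x)\le-\Big(\frac2\pi\ln\frac1{x_2}-C\ln L\Big)x_1.
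\]
\end{lemma}

\begin{proof}
Put $d:=x_2/(4L)$. By \eqref{far} with $r=x_2$, and by \eqref{strain},
\[
\partial_1u_1(t,x)\le-\frac2\pi\ln\frac1{x_2}+C\ln L+|N_d(x)|.
\]
It suffices to show that $|N_d(x)|\le C\ln L$, since we can then integrate from $x_1=0$.

If $d\le4\rho$, this is \eqref{near}. Otherwise, \eqref{near} handles the disk of radius $4\rho$, and we are left with the annulus $4\rho<|y-x|<d$. There we have $h(t)\le y_2\le r_1$ and $|y_1|\le2d\le y_2$. By \eqref{H} and oddness in $y_1$,
\[
|\omega(t,y)-\operatorname{sgn}(y_1-x_1)|\le3\nu\qquad\text{if }|y_1-x_1|\ge2\rho.
\]
The function $k(z)\operatorname{sgn}z_1$ is odd in $z_2$, so its integral over the annulus vanishes. The annulus therefore contributes at most
\[
C\nu\ln\frac d\rho+C\int_{|z_1|<2\rho,\ |z|>4\rho}\frac{dz}{|z|^2}\le C.\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{claim}
Property \eqref{H} holds for all $t\in[0,T]$.
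\end{claim}

We first deduce \eqref{lower}. Set $n:=24e^{2T/\pi}$ and
\[
\alpha_-:=2h(T),\qquad x_2^*:=\alpha_-L^{n+3},\qquad\alpha_+:=\alpha_-L^{n+5},\qquad J:=[\alpha_-,\alpha_+].
\]
Note that $\alpha_+\le r_1/2$ for small $\nu$. By Lemma \ref{Larm} and \eqref{ell}, we have $u_1\le-\Lambda x_1$ on $[1/L,T]\times[0,\rho]\times J$, where
\[
\Lambda:=\frac1\pi e^{-2T/\pi}L-C\ln L\ge\frac14e^{-2T/\pi}L.
\]
Let $\tau=6\Lambda^{-1}\ln L$ and $t_1=T-\tau$. Then $t_1\ge1/L$ and $e^{L\tau}\le L^n$. Hypothesis (ii) of Lemma \ref{Llayer} holds, and (i) follows from the claim. For (iii), take
\[
g:=\frac{x_2^2+2\nu(t-t_1)}{\alpha_+^2}+e^{L(t-t_1)}\frac{\alpha_-}{x_2}.
\]
By \eqref{axis} and \eqref{up}, $0\le u_2/x_2\le L/2$ on $[0,\rho]\times J$. Hence
\[
\cL g=\frac{2x_2u_2}{\alpha_+^2}+e^{L(t-t_1)}\frac{\alpha_-}{x_2}\Big(L-\frac{u_2}{x_2}-\frac{2\nu}{x_2^2}\Big)\ge0.
\]
Also $g\ge1$ on $\partial J$, and $g(T,x_2^*)\le L^{-4}+2L^{-6}+L^{-3}\le L^{-2}$. Lemma \ref{Llayer} now gives \eqref{lower}. Together with \eqref{upper}, this proves Theorem \ref{T2}.

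\begin{proof}[Proof of the claim]
The compact sets $\Sigma(t)$ decrease with $t$ and lie in $(0,1)^2$, where $\omega$ is continuous up to $t=0$ and $\omega_0=1$. By continuity, it is enough to prove the following: if \eqref{H} holds on $[0,t]$, then $\omega(t,\cdot)\ge1-2\nu$ on $\Sigma(t)$.

Let $Z$ be admissible with $Z(t)\in\Sigma(t)$. Let $s_0\ge0$ be the least time such that
\[
\rho/10\le Z_1(s)\le Z_2(s)\le r_1\qquad\text{for all }s\in[s_0,t].
\]
By \eqref{back}, $Z_2(s)\ge e^{t-s}h(s)$ for all $s\le t$. Then \eqref{up} gives $Z_2'\ge Z_2$ on $[s_0,t]$, so
\[
e^{t-s}h(s)\le Z_2(s)\le e^{s-t}r_1\qquad\text{for }s\in[s_0,t].
\]
Thus Lemma \ref{Larm} applies at $(s,Z(s))$ whenever $s\in[s_0,t]\cap[1/L,t-1/L]$ and $Z_1(s)\le\rho$. At such times,
\[
Z_1'\le-cLZ_1+\rho/L<0.
\]
At all times in $[s_0,t]$, \eqref{axis} gives $Z_1'\le LZ_1$. It follows that $\zeta:=\min\{Z_1,\rho\}$ satisfies $\zeta'\le L\zeta$ almost everywhere, and $\zeta'\le0$ outside a set of measure at most $2/L$. Since $\zeta(t)=\rho$, we obtain
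\[
Z_1\ge e^{-2}\rho>\rho/10\qquad\text{on }[s_0,t].
\]

Because also $Z_2'>0$ on $[s_0,t]$, either $s_0=0$ or $Z_1(s_0)=Z_2(s_0)\ge h(s_0)$. In the second case, \eqref{back} applied from time $s_0$ gives $Z_1(0)\ge\rho$. In both cases, the two coordinates of $Z(0)$ are at least $\rho/10$, and $|Z(0)|\le1/2$ by \eqref{outer}. Lemma \ref{Lpath} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We now work on the half-plane. As in \cite{Z}, we follow a region attached to the wall whose outer edge moves with the ambient strain, and whose opening angle increases toward the origin. After even reflection, the wall lies in the interior of this region. This is why the construction tolerates the errors allowed in admissible curves, as long as its inner edge stays at distance at least $\rho$ from the origin.

With $C_0$ from Lemma \ref{Lkey}, put
\[
E(\sigma):=C_0\big(2+\ln(2+\sigma)\big).
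\]
Choose absolute constants $A$, $C_1$ and $R_*\ge12$, in this order, such that
\begin{align}
\frac2\pi\sigma-3E(\sigma)+\frac A{1+\sigma}&>0&&\text{for all }\sigma\ge0,\label{A}\\
A+2E(\sigma)<C_1\ln\sigma&<\frac\sigma\pi&&\text{for all }\sigma\ge R_*.\label{C1}
\end{align}
For $R_0\ge R_*$, let
\[
R'=\frac2\pi R-C_1\ln R,\qquad R(0)=R_0.
\]
Then $R$ is increasing and $R\le R_0e^{2t/\pi}$. Integrating $(Re^{-2t/\pi})'=-C_1e^{-2t/\pi}\ln R$ gives $Re^{-2t/\pi}\ge R_0-C(1+\ln R_0)$. We fix $R_0$ so large that
\begin{equation}\label{R}
\tfrac12R_0e^{2t/\pi}\le R(t)\le R_0e^{2t/\pi},\qquad\kappa:=\frac{\pi(A+6)}{R_0}\le\frac\varepsilon{10}.
\end{equation}

Choose $\hat\omega_0\in C_c^\infty((-3,3)^2)$, odd in $x_1$ and even in $x_2$, such that
\[
0\le\hat\omega_0\le1\ \text{ for }x_1\ge0,\qquad\hat\omega_0=1\ \text{ on }[\tfrac12e^{-R_0},2]\times[-2,2].
\]
Its restriction to $\R^2_+$ is our datum $\omega_0$. The solution satisfies $0\le\hat\omega\le1$ for $x_1\ge0$, and $\|\omega(t)\|_{L^1(Q)}\le9$. Hence
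\begin{equation}\label{lamup}
0\le\lambda(t,r)\le\frac2\pi\ln\frac1r+6\qquad\text{for }0<r\le1.
\end{equation}

Define $t_1$ by $R(t_1)=L/2$. By \eqref{R}, $t_1=\frac\pi2\ln L+O(1)$. From now on $0\le t\le t_1+1$, so that $R(t)\le L$ and $t\le\sqrt L$. Let $b$ solve
\[
b'=-\big(\lambda(t,b)+A\big)b,\qquad b(0)=1.
\]
By \eqref{lamup} and \eqref{R}, $\ln(1/b)\le\frac\pi2(A+6)e^{2t/\pi}\le\kappa L$. In particular,
\begin{equation}\label{range}
\ln\frac{b(t)}\rho\ge\Big(\frac12-\kappa\Big)L-3\ln L\ge R_*.
\end{equation}
Finally, set $a:=\max\{be^{-R},\rho\}$, $\sigma:=\ln(b(t)/x_1)$, and
\[
\Omega(t):=\big\{x:\ a(t)\le x_1\le b(t),\ \ |x_2|\le(1+\sigma)x_1\big\}.
\]

\begin{claim}
For $0\le t\le t_1+1$ we have $\hat\omega(t,\cdot)\ge1-3\nu$ on $\Omega(t)$.
\end{claim}

Let us see how the theorem follows. Since $\hat\omega(t,0)=0$, the claim gives $G(t)\ge1/(2a(t))$. Also $\ln(1/a)\ge\min\{R,\ln(1/\rho)\}\ge R/3$. Hence $\ln G(t)\ge R(t)/4$. Together with \eqref{R} and \eqref{upper2}, this proves \eqref{de} on $[0,t_1+1]$.

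For $t\in[t_1,t_1+1]$ we have $be^{-R}\le\sqrt\nu\le\rho$. So $a=\rho$, and $\Omega(t)$ contains $\{\rho\}\times[-\rho,\rho]$. Estimate \eqref{gain} below, applied at $x=(\rho,0)$, and \eqref{range} give
\[
\lambda(t,\rho)\ge(1-2\kappa)\frac L\pi-C\ln L.
\]
By \eqref{far} with $d=r=\rho$, and by \eqref{near},
\[
\partial_2u_2=-\partial_1u_1\ge\Lambda:=(1-3\kappa)\frac L\pi\qquad\text{for }|x|\le2\rho,\ x_2\ne0.
\]
Integrating from the axes, we get $u_1\le-\Lambda x_1$ and $x_2u_2\ge0$ on $[0,\rho]\times[-\rho,\rho]$. We may thus apply Lemma \ref{Llayer} with
\[
J=[-\rho,\rho],\qquad x_2^*=0,\qquad g=\frac{x_2^2+2\nu(t-t_1)}{\rho^2},
\]
noting that $\tau=6\Lambda^{-1}\ln L\le1$. At $T_\nu:=t_1+\tau$ it gives
\[
G(T_\nu)^2\ge\frac2{\pi^2}(1-4\kappa)\frac L\nu,
\]
which implies \eqref{sat}.

\begin{proof}[Proof of the claim]
The compact sets $\Omega(t)$ depend continuously on $t$, and $\Omega(0)\subset[e^{-R_0},1]\times[-1,1]$. As before, we assume the asserted bound on a time interval $[0,t_*]$ and improve $3\nu$ to $2\nu$ there.

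\textbf{The strain in $\Omega(t)$.} We first show that
\begin{equation}\label{gain}
\lambda(t,|x|)\ge\lambda(t,b)+\frac2\pi\sigma-E(\sigma)\qquad\text{for }x\in\Omega(t),\ t\le t_*.
\end{equation}
Put $q_*:=\sigma-\ln(2+\sigma)$. Then $|x|\le(2+\sigma)x_1=be^{-q_*}$. Since $\lambda$ is nonincreasing in $r$, it is enough to prove
\[
\lambda(t,be^{-q_*})\ge\lambda(t,b)+\frac2\pi q_*-1.
\]
For $q_*\le0$ this follows from \eqref{lam}. For $0<q<q_*$, consider the arc
\[
\{y:\ |y|=be^{-q},\ \ 0\le y_2\le(1+q)y_1\}.
\]
On it, $q\le\ln(b/y_1)\le q+\ln(2+q)\le\sigma$, so the arc lies in $\Omega(t)$. Since $q_*\le L$, we conclude that
\[
\lambda(t,be^{-q_*})-\lambda(t,b)\ge\frac2\pi(1-3\nu)\int_0^{q_*}\Big(1-\frac1{1+(1+q)^2}\Big)dq\ge\frac2\pi q_*-1.
\]

\textbf{The boundary of $\Omega(t)$.} Let $Z$ be admissible, and suppose $Z(t)\in\Omega(t)$ at a time $t\le t_*$. Write $\sigma=\ln(b/Z_1)$ and
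\[
\mu:=-Z_1'/Z_1,\qquad B:=-b'/b=\lambda(t,b)+A,
\]
so that $\sigma'=\mu-B$. Since $Z_1\ge\rho$ and $Z_1+|Z_2|\le(2+\sigma)Z_1$, Lemma \ref{Lkey} and the symmetry in $x_2$ give
\begin{equation}\label{mu}
|\mu-\lambda(t,|Z|)|\le E(\sigma).
\end{equation}
We check that $Z$ moves strictly outward across each of the four constraints defining $\Omega(t)$, whenever that constraint is an equality.

If $Z_1=b$, then $\sigma=0$ and $\lambda(t,|Z|)\le\lambda(t,b)$. So $\sigma'\le E(0)-A<0$ by \eqref{mu} and \eqref{A}.

If $Z_1=be^{-R}$, then $\sigma=R$. By \eqref{gain}, \eqref{mu} and \eqref{C1},
\[
\sigma'\ge\frac2\pi R-2E(R)-A>R'.
\]

If $Z_1=\rho$, then $\sigma\ge R_*$ by \eqref{range}. The same estimates give $\mu\ge\frac2\pi\sigma-2E(\sigma)>0$.

If $|Z_2|=(1+\sigma)Z_1$, then $|Z_2|\ge Z_1\ge\rho$, and Lemma \ref{Lkey} gives $(\ln|Z_2|)'\ge\lambda(t,|Z|)-E(\sigma)$. Using $\mu\ge-E(\sigma)$, $B\ge A$, \eqref{gain} and \eqref{A}, we find
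\[
\Big(\ln\frac{|Z_2|}{(1+\sigma)Z_1}\Big)'=(\ln|Z_2|)'+\frac{\sigma\mu+B}{1+\sigma}\ge\frac2\pi\sigma-3E(\sigma)+\frac A{1+\sigma}>0.
\]

It follows that an admissible curve lying in $\Omega(t)$ at a time $0<t\le t_*$ also lies in $\Omega(s)$ for $s$ slightly less than $t$. Since the constraints are closed, it lies in $\Omega(s)$ for all $s\le t$. In particular $Z(0)\in\Omega(0)$, and $\hat\omega_0=1$ on the disk of radius $\rho/20$ about $Z(0)$. Lemma \ref{Lpath} gives $\hat\omega(t,\cdot)\ge1-2\nu$ on $\Omega(t)$ for all $t\le t_*$. This proves the claim, and with it Theorem \ref{T3}.
\end{proof}

\end{document}
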